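# Hall subgroups contained in a unique maximal subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister, Burness, Guralnick and Tong-Viet determined the finite groups in which a Sylow subgroup lies in a unique maximal subgroup. We extend their classification to Hall π-subgroups, for every set of primes π. We also find three infinite families of Sylow examples that are absent from their tables.

## 1. Results

All groups are finite. Call a subgroup *unimaximal* if it lies in exactly one maximal subgroup.

**Previous work.** Aschbacher [2] described the almost simple groups with a unimaximal Sylow 2-subgroup. Baumeister, Burness, Guralnick and Tong-Viet [1, Theorems 1, 2 and 7] treated all primes and all finite groups. Guralnick and Tracey study unimaximal cyclic subgroups (see the introduction of [1]), which overlaps with this paper only when the Hall subgroup is cyclic. The Hall subgroups of simple groups were classified by Hall, Thompson, Gross, Revin and Vdovin (see [21]). I know of no earlier determination of the unimaximal ones.

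**What is new.** Theorems A and B replace the Sylow subgroup in [1] by an arbitrary Hall subgroup. They refer back to the Sylow problem only in B(1). The proofs use the classification of finite simple groups through the results quoted in Section 3.

### Arbitrary groups

Let K be a Hall π-subgroup of G. For a section T of G, write Aut_K(T) = N_K(T)/C_K(T). Call a chief factor X/Y of G *negligible* if one of the following holds:

- it is a π-group;
- it lies in Φ(G/Y);
- it is nonabelian and not a π′-group, and, for a simple direct factor T, no core-free maximal subgroup of A = Aut_G(T) contains an A-conjugate of each of the groups Aut_{K^g}(T), g ∈ G.

**Theorem A.** *K is unimaximal in G if and only if there is a normal subgroup D with the following properties. All chief factors of G below D are negligible. The group Ḡ = G/D has a unique minimal normal subgroup N, we have Ḡ = NK̄, and either*

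1. *N is an abelian π′-group; or*
2. *N ≅ T^k with T nonabelian simple, 1 < K̄ ∩ T < T, and the Hall subgroup Aut_K(T) is unimaximal in Aut_G(T).*

*In this case D is the core of the maximal overgroup of K.*

The third kind of negligible factor has no Sylow analogue. For example, let G = L₃(2) ≀ C₅, and let K be a product of five subgroups S₄, not all from the same class of L₃(2). The only maximal overgroup of K is the base group, although O_π(G) = Φ(G) = 1.

### Almost simple groups

By Theorem A we may now assume that **G = TK is almost simple with socle T, and 1 < K₀ < T, where K₀ = K ∩ T.** Let r and s be the smallest and largest primes dividing |K₀|.

Groups isomorphic to alternating groups are treated as alternating. We treat L₃(2), G₂(2)′ and ²G₂(3)′ as L₂(7), U₃(3) and L₂(8), and ²F₄(2)′ as sporadic. Orthogonal groups have dimension at least 7. The sign η distinguishes L_n⁺ = L_n from L_n⁻ = U_n (n ≥ 3), and E₆⁺ = E₆ from E₆⁻ = ²E₆. Types of subgroups are as in [11, 14], with T_i a torus of rank i. We write o_t(a) for the order of a modulo t.

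Suppose T is of Lie type over F_q, where q = p^f and p ∉ π.

- If |K₀| is odd, put d = o_s(ηq) for L_n^η and E₆^η, and d = o_s(q) otherwise. Let m ≥ 1 be least such that q^m ≡ δ (mod s) for some δ = ±1.
- If |K₀| is even, define ε = ±1 by q ≡ ε (mod 4), and put m = 1 and δ = ε.

Put c = (q^m − δ)_π. We use the condition

**(F)** q^{m/k} ≢ ±1 (mod c) for every prime k dividing f.

When |K₀| is even, call K₀ *special* if (T, K₀) is one of

(L₂(q), A₄), (L₂(q), S₄), (L₂(q), A₅), (L₄^η(q), 2⁴.A₆), (Ω₇(q), Sp₆(2)), (PΩ₈⁺(q), Ω₈⁺(2)), (G₂(q), G₂(2)), (²G₂(q), 2³:7).

**Theorem B.**

1. *If r = s and R is a Sylow r-subgroup of K, then K is unimaximal in G if and only if R is unimaximal in TR.*

*In the remaining parts assume r < s.*

2. *If T is alternating, then K is unimaximal.*
3. *If T is sporadic, then K is unimaximal if and only if K₀ is maximal in T, or (T, K₀, overgroup) is one of*

   (M₁₁ or M₂₂, 11:5, L₂(11)), (Co₂ or Co₃, 23:11, M₂₃), (J₁, 15, D₆×D₁₀), (J₁, 19:3, 19:6), (J₁, 2³:7, 2³:7:3), (Ru, 29:7, L₂(29)), (O′N, 3⁴:5, 3⁴:2^{1+4}.D₁₀), (Ly, 67:11, 67:22), (J₄, 35, 2^{3+12}.(S₅×L₃(2))), (J₄, 29:7, 29:28), (J₄, 43:7, 43:14), (𝕄, 47:23, 2.𝔹).
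4. *If T is of Lie type and p ∈ π, then K is unimaximal if and only if the types of the maximal parabolic subgroups containing K₀ form a single G-orbit of nodes of the Dynkin diagram.*
5. *If T is of Lie type, p ∉ π and K₀ is not special, then K is unimaximal if and only if (F) holds and we are in a row of Table 1 or Table 2.*
6. *If p ∉ π and K₀ is special, then K is unimaximal if and only if f has at most one prime divisor, except that A₄ is not unimaximal in G = L₂(p) when p ≡ ±1 (mod 10). The overgroup is N_G(K₀) if f = 1, and is of subfield type if f > 1.*

**Table 1: |K₀| odd.**

| | T | Conditions | Type of overgroup |
|---|---|---|---|
| 1 | L₂(q) | d = 2 | GL₁(q²) |
| 2 | L_n^η(q) | d = 1, n = r | GL₁^η(q) ≀ S_n |
| 3 | L_n^η(q) | d = n is a power of an odd prime b; (†) | GL_{n/b}^η(q^b) |
| 4 | U_n(q) | d ≥ 3 odd, n = dr^a + 1, a ≥ 0; (†) | GU_{n−1}(q) × GU₁(q) |
| 5 | U_{2r}(q) | d = r | GU_r(q) ≀ S₂ |
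| 6 | PSp_n(q) | q odd, d = n is a power of 2 | Sp_{n/2}(q²) |
| 7 | Ω_n(q) | d even, n = dr^a + 1, a ≥ 0, (n,d) ≠ (7,6) | O_{n−1}⁻(q) × O₁(q) |
| 8 | PΩ_n⁻(q) | d = n; n/2 a power of 2, resp. an odd prime | O_{n/2}⁻(q²), resp. GU_{n/2}(q) |
| 9 | ²B₂, ²G₂, ²F₄, ³D₄ | d = 4, 6, 12, 12 respectively | torus normaliser |
| 10 | G₂(q) | d ≤ 2 and r = 3; or d ∈ {3,6} and p ≠ 3 | A₂^δ |
| 11 | ³D₄(q) | d ≤ 2, r = 3 | A₂^δT₂ |
| 12 | F₄(q) | q odd; d = 8, resp. 12 | B₄, resp. ³D₄ |
| 13 | E₆^η(q) | d = 9 | A₂^η(q³) |
| 14 | E₇(q) | d = 18 | ²E₆T₁ |
| 15 | E₈(q) | d ∈ {15,30} | torus normaliser |

(†) Suppose c = 2r + 1. In row 3 we then require T = U₅(2), and the overgroup is L₂(11) instead. In row 4 we require q = 2 and r > 5.

For Table 2, call an integer w *full* if π contains all primes at most w. Call it *transitive* if it is full or a power of 2. The kinds (a)–(e) of Hall subgroups are defined in (H2) below. Condition (Γ) means that G ≰ PΓL_n(q) if T is linear. Condition (S) means that G interchanges the two T-orbits of nonsingular points of the orthogonal module, where L₄^η(q) is viewed as PΩ₆^η(q).

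**Table 2: |K₀| even.**

| | T | Conditions | Type of overgroup |
|---|---|---|---|
| 1 | L₂(q) | √q ≢ ±1 (mod c/2) if f is even and G ≤ PΣL₂(q) | D_{q−ε} |
| 2 | L_n^η(q) | kind (a), n full | GL₁^η(q) ≀ S_n |
| 3 | L_{2w}^η(q) | kind (b), w full; (S) if w = 2 and η = −ε | GL₂^η(q) ≀ S_w |
| 4 | L_{2w+1}^η(q) | kind (b), w transitive, (Γ) | GL_{2w}^η(q) × GL₁^η(q) |
| 5 | PSp_{2w}(q) | w full | Sp₂(q) ≀ S_w |
| 6 | PΩ_{2w}^±(q) | kind (d), V₀ = 0, w full | O₂^ε(q) ≀ S_w |
| 7 | Ω_{2w+1}(q) | kind (d), w transitive | stabiliser of V₀ |
| 8 | PΩ_{2w+2}^±(q) | kind (d), dim V₀ = 2, w transitive, (S) | stabiliser of V₀ |
| 9 | L₁₁^η(q), Ω₁₁(q), Ω₉(q) | kind (e), (Γ) | stabiliser of the decomposition in (e) |
| 10 | G₂(q), resp. ³D₄(q) | 3 ∈ π | A₂^ε, resp. A₂^εT₂ |
| 11 | F₄(q), resp. E₆^{−ε}(q) | 3 ∈ π | D₄, resp. D₄T₂ |
| 12 | E₆^ε(q), E₇(q), E₈(q) | 3 ∈ π | torus normaliser |

These results do not follow formally from the Sylow case. The Hall subgroups (11:5)² of U₁₀(2) and 420⁸.W(E₈) of E₈(421) are unimaximal, although none of their Sylow subgroups is. The only maximal overgroup of the Hall subgroup A₅ of L₂(11⁷) is the subfield subgroup L₂(11).

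I have not re-derived the Sylow tables of [1], to which B(1) refers. However, the following families do not appear in Tables A and B of its arXiv version and should be added.

**Theorem C.** *Let q be prime. A Sylow t-subgroup is unimaximal in each of the following groups:*

1. *U_n(q), where t is an odd prime, d = o_t(−q) ≥ 3 is odd, and n = dt^a + 1 with a ≥ 1;*
2. *Ω_n(q), where q is odd, t is an odd prime dividing q + 1, and n = 2t^a + 1 with a ≥ 2;*
3. *PGL₄(q), where t = 2 and 3 < q ≡ 3 (mod 4).*

## 2. Proof of Theorem A

We first show that X/Y is negligible if and only if no proper subgroup containing KY supplements X in G. We may assume Y = 1. The claim is clear for π-groups and for Frattini factors.

If X is an abelian non-Frattini π′-group, it has a complement. By Schur–Zassenhaus applied in XK, some complement contains K. If X is a nonabelian π′-group, then K normalises a nontrivial Sylow subgroup of X, whose normaliser is a proper supplement.

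There remains a nonabelian X with 1 < K ∩ T < T. Suppose M ≥ K is a proper supplement. Then L = M ∩ T satisfies 1 < L < T, and A = TN_A(L). Every K^g lies in an X-conjugate of M. So a maximal overgroup of N_A(L) is core-free and contains a conjugate of every Aut_{K^g}(T).

Conversely, suppose A has such a maximal subgroup, and let L be its intersection with T. Each simple factor T′ of X contains a G-conjugate of L normalised by N_K(T′). Choose one for a representative of each K-orbit of factors, and take the product of all their K-conjugates. This product is K-invariant and its X-class is G-stable. Its normaliser is therefore a proper supplement containing K. This proves the claim.

Consequently, a normal subgroup D lies in every maximal overgroup of K exactly when all chief factors below D are negligible. It remains to decide when K has a unique maximal overgroup H with trivial core. Here we follow [1, Section 3].

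Every minimal normal subgroup N then satisfies G = NK, since otherwise N ≤ H. So G/N is a π-group. A second minimal normal subgroup would be a π-group and would lie in H, so N is unique.

If N is a π′-group, it is generated by K-invariant Sylow subgroups. They cannot all lie in H, so N has prime-power order and (1) holds. Conversely, in case (1) the subgroup K is maximal.

Otherwise N ≅ T^k with 1 < K ∩ T < T, and K is transitive on the factors. By [1, Lemmas 3.2 and 3.4], the maximal overgroups of K correspond bijectively to the maximal proper N_K(T)-invariant subgroups of T containing K ∩ T. These in turn correspond to the maximal overgroups of Aut_K(T) in Aut_G(T) = T·Aut_K(T). ∎

## 3. Tools

### Three lemmas

**Lemma 1.** *The maximal overgroups of K correspond, by intersection with T, to the maximal proper K-invariant overgroups of K₀ in T. Each of the latter is the intersection of a K-orbit of maximal subgroups of T containing K₀.*

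This is immediate from G = TK. In particular, K is unimaximal if K₀ is unimaximal in T. It is not unimaximal if two proper K-invariant overgroups of K₀ generate T.

**Lemma 2.** *Let T ≤ J ≤ Aut(T), where K normalises J and J/T is a π′-group. Let K₀ ≤ X < T. Suppose that the J-class of X is K-stable, and that all J-conjugates of K₀ lying in X are conjugate under N_J(X). Then K normalises an N_J(K₀)-conjugate of X. If moreover J = T and H is the only maximal overgroup of K, then X ≤ H.*

*Proof.* The group N_J(K₀) is transitive on the J-conjugates of X containing K₀. The group K acts on this set, and K₀ acts trivially. Glauberman's lemma, applied to K/K₀ and the π′-group N_J(K₀)/K₀, gives a fixed point. The last assertion holds because N_T(K₀) ≤ H. ∎

The conjugacy hypothesis is automatic if |K₀| is odd, because Hall subgroups of odd order are conjugate in every finite group [7]. By Hall's theorem it is also automatic if K₀ has a Sylow tower [20, Lemma 2.2].

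**Lemma 3.** *Let x be a semisimple linear map of order at least 3 with eigenvalues ζ, ζ⁻¹, 1, …, 1. Suppose x permutes the terms of a direct decomposition into u-dimensional subspaces. If u ≥ 2 or |x| ≥ 5, then x fixes every term.*

*Proof.* An orbit of length j ≥ 2 gives (j−1)u ≤ 2. The eigenvalues on its span are invariant under multiplication by j-th roots of unity. Since −1 is not an eigenvalue, (j, u, |x|) is (2,1,4) or (3,1,3). ∎

### Hall subgroups in non-defining characteristic

Assume p ∉ π and r < s. For classical T, let V be the natural module, of dimension n. Decompositions of V are orthogonal with nondegenerate terms whenever there is a form.

**(H1)** (Gross, Vdovin–Revin; see [17, Lemmas 3, 7 and 9].) If |K₀| is odd, then K₀ has a normal abelian r-complement. Outside the Suzuki and Ree groups, one of the following holds.

- *Uniform case:* o_t(q) is the same for all primes t dividing |K₀|.
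- *Mixed case:* T = L_n^η(q), o_r(ηq) = r−1, (q^{r−1}−1)_r = r, and o_t(ηq) = d ∈ {1, r} for the other primes t. Moreover, either ⌊n/(r−1)⌋ = ⌊n/r⌋, or d = r, n ≡ −1 (mod r) and ⌊n/(r−1)⌋ = ⌊n/r⌋ + 1.
- T = PΩ_{4a}⁻(q) with a odd, and K₀ is cyclic and lies in a subgroup of type GL_a(q) × O_{2a}⁻(q).

In a Suzuki or Ree group, the normaliser of a Sylow s-subgroup is a maximal torus extended by a {2,3}-group. So K₀ lies in that torus unless T = ²F₄(q) and r = 3. In that case the 3-part of |T| forces the torus to be (q+1)². Thus these groups always fall under the uniform case.

**(H2)** ([19, Section 5] and [20].) Suppose |K₀| is even and K₀ is not special. If 3 ∉ π, then K₀ has a normal abelian 2-complement, and all primes dividing |K₀| divide q − ε.

If T = L₂(q), then K₀ is dihedral of order c. If T is exceptional, then all primes dividing |K₀| divide q − ε, and K₀ normalises a maximal torus containing a Sylow Φ-torus, where Φ(q) = q − ε.

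In the other classical groups, either K₀ is of kind (e) below, or it preserves a decomposition

V = V₀ ⊥ V₁ ⊥ … ⊥ V_w,  (1)

with V₁, …, V_w isometric, of one of the kinds (a)–(d).

- **(a)** T = L_n^ε(q), V₀ = 0 and dim V_i = 1. Here c ≥ 12 if n ≥ 4.
- **(b)** T = L_n^η(q), dim V₀ ≤ 1 and dim V_i = 2. All odd primes dividing |K₀| divide q + η.
- **(c)** T is symplectic, V₀ = 0 and dim V_i = 2.
- **(d)** T is orthogonal and V_i has type O₂^ε. The space V₀ has dimension at most 1 or has type O₂^{−ε}. All primes dividing |K₀| divide q − ε.
- **(e)** (q²−1)_π = 24 and K₀ has irreducible summands of dimensions 8+3 in L₁₁^η(q) or Ω₁₁(q), 8+1 in Ω₉(q), or 8+3+1 in PΩ₁₂⁻(q). In Ω₉(q) this refers to K₀ = 2.Ω₈⁺(2).2. In dimension 11 we have |K₀|₃ = 3⁶, and 3 divides q + η for L₁₁^η(q).

In (b) and (c), the preimage of K₀ meets SL(V_i) ≅ SL₂(q) in a Hall subgroup. This subgroup is generalised quaternion of order 2c, or else it is SL₂(3), 2.S₄ or SL₂(5) and (q²−1)_π divides 240. In Table 2 we count its isomorphism type as part of the *shape* of K₀.

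The Hall subgroups of a given shape in Table 2 form one Inndiag(T)-class, as do the special subgroups of a given isomorphism type. This class splits into 1, 2 or 4 T-classes, and the number depends only on the shape.

### Maximal subgroups

We use the lists in [3, 11] for classical groups, with the usual collections 𝒞₁, …, 𝒞₈ and 𝒮. For exceptional groups we use [3, 5, 14, 15, 16].

A *subfield subgroup* is a maximal subgroup C_T(σ), where σ is a field automorphism of prime order k. In L_n(q) and E₆(q) we also allow σ to be a graph-field involution. We put q₀ = q^{1/k}.

**(M1)** [8, Theorem 2.2]. Let n > 2 and e ∈ {n−1, n}. Suppose an irreducible subgroup of GL_n(z) contains an element whose order is either a primitive prime divisor of z^e − 1 greater than 2e+1, or a product of two primitive prime divisors, possibly equal. Then the subgroup is of classical type, of subfield type, or of extension-field type with degree dividing (n,e). The only exceptions have (n,e) = (7,6), or z even and n = e ∈ {4,6}.

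**(M2)** [10, Theorem 7.1]. If n > 10 and a member of 𝒮 contains a nontrivial element with an eigenspace of codimension at most 2, then its socle is A_{n+1} or A_{n+2}.

**(M3)** [1, Lemma 6.7]. Let L ∈ 𝒮 have socle S, not of Lie type in characteristic p. Suppose L contains an element of order t^b, where t ≥ 5 is prime. If b ≥ 2, then n ≥ t^b − 2. If b = 1 and S is of Lie type, then n ≥ (t−1)/2.

**(M4)** [13, 18]. Let T ≠ L₂(q) be classical with q odd. A maximal subgroup of odd index is one of the following:

- a subfield subgroup with k odd;
- the stabiliser of a subspace, nondegenerate if there is a form;
- the stabiliser of a decomposition into isometric subspaces;
- PSp₄(q).2 in L₄^{−ε}(q);
- one of M₁₀ < U₃(5), 2⁴.A₆ < L₄^ε(p), 2⁴.A₅ < PSp₄(p), Sp₆(2) < Ω₇(p), Ω₈⁺(2) < PΩ₈⁺(p).

**(M5)** [15]. A core-free maximal subgroup of an almost simple exceptional group arises from a positive-dimensional algebraic subgroup, or is of subfield or twisted type, or meets the socle in one of finitely many groups. We call the last kind *bounded*. For E₇ and E₈, a bounded group is one of the following:

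- an exotic local subgroup or Borovik's subgroup, with all prime divisors at most 31;
- an almost simple group whose socle is not of Lie type in characteristic p. In E₇ only L₂(37) has a prime divisor above 31, and in E₈ only L₂(61) has one above 41;
- an almost simple group of Lie type in characteristic p. It has at most half the rank and field size at most 9, or socle L₃^±(16), or type A₁, ²B₂ or ²G₂ with field size at most 388(2,p−1) for E₇ and 1312(2,p−1) for E₈.

## 4. Proof of B(2), B(3) and B(4)

**Alternating groups.** By [20, Lemma 2.3], K₀ is A_{n−1} with n prime, or (S₃×S₄) ∩ A₇, or (S₄≀S₂) ∩ A₈. Each is maximal in T.

**Sporadic groups.** We compare the list of Hall subgroups in [21] with the maximal subgroups in [4]. For each triple in B(3), just one class of maximal subgroups contains a copy of K₀, and the displayed overgroup contains N_T(K₀). Its Hall subgroups are conjugate, so it is the only conjugate containing K₀.

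The other non-maximal Hall subgroups are as follows:

- {5,11}-subgroups of M₁₂, M₂₃, M₂₄, J₁, J₄ and O′N;
- {11,23}-subgroups of M₂₄, Co₁, Fi₂₃, Fi₂₄′ and 𝔹;
- {5,31}-subgroups of O′N and J₄;
- {3,7}- and {2,3}-subgroups of J₁;
- {2,3}-subgroups and 2⁴:A₆ in M₂₃;
- {2,3,5}-subgroups of J₄.

In each of these cases G = T, and K₀ lies in two non-conjugate maximal subgroups. The Tits group has no proper Hall subgroup with r < s.

**Defining characteristic.** Here K₀ contains a Sylow p-subgroup, so by Tits' lemma its maximal overgroups in T are parabolic. At most one of each type contains K₀, and K permutes them as G permutes their types. Now apply Lemma 1. ∎

## 5. Subfield subgroups

In Sections 5–7, T is of Lie type, p ∉ π and r < s. Let Q be a Sylow s-subgroup of K₀. Put I = Inndiag(T), and let J/T be the π′-part of I/T.

**Lemma 4.** *Let (T, K₀) be as in a row of Table 1 or 2, ignoring (†) and the conditions on G. In row 1 of Table 2, consider only subfield subgroups with k odd.*

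1. *If K₀ lies in a subfield subgroup X, then (F) fails.*
2. *If (F) fails, then K₀ lies in a K-invariant subfield subgroup.*

*Proof.* (1) Suppose first that |K₀| is even and (q²−1)_π divides 240. Then k is odd, because X has odd index. Since (ℤ/240)^× is a 2-group, q₀^k ≡ ε (mod c) gives q₀ ≡ ε (mod c).

In the other cases with m = 1 and T ≠ L₂(q), the group K₀ contains an element with eigenvalues ζ^{±1} in a long root SL₂, where ζ has order c. On the Lie algebra its nontrivial eigenvalues are ζ^{±2}, once each, and ζ^{±1}, at least twice each. As X preserves an F_{q₀}-form of the Lie algebra, this multiset is stable under q₀-th powers. Hence q₀ ≡ ±1 (mod c). For c = 4 this congruence is trivial.

Finally let m > 1 or T = L₂(q). If k is odd, the order formula shows that (q^m−δ)/(q₀^m−δ) divides |T:X|·|I:T|. No prime of π dividing this quotient divides |I:T|, so c divides q₀^m − δ.

If k = 2, then δ = 1, since otherwise s divides |T:X|. The rows concerned have T = L_n, G₂, E₆ or E₈. There C_X(Q) is a cyclic torus of order dividing q₀^m ± 1, and it contains a subgroup of order c.

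(2) Suppose q₀^m ≡ δ′ (mod c), where δ′ = ±1. Then δ′^k = δ. If k = 2, then δ = 1, and |K₀| is odd because (q−1)₂ does not divide q₀ ± 1. Moreover we are then in the uniform case, because q is a square modulo r.

Let X = C_T(σ) be a subfield subgroup over F_{q₀}. Take it to be twisted if k = 2, δ′ = −1 and T is L_n(q) or E₆(q). Let X₀ be its socle.

We have (q₀^m − δ′)_π = c. If |K₀| is even and (q²−1)_π divides 240, we also have (q₀²−1)_π = (q²−1)_π. These are the parameters from which K₀ is built, so X₀ contains a subgroup of the same shape and order. For Suzuki and Ree groups this uses that the two relevant cyclic tori over F_{q₀} embed in different tori over F_q. That follows by factorising their orders as products of terms √q₀ − ξ, with ξ a root of unity.

After conjugating in I, we may therefore assume K₀ ≤ X₀. We check the hypotheses of Lemma 2.

The subfield subgroups of this type form one I-class. The order formulas show that C_I(σ) ≅ Inndiag(X₀) has π′-index in I. So they form one J-class, which is K-stable.

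The conjugacy hypothesis needs proof only when |K₀| is even. By (H2), X₀ and T have the same number of classes of Hall subgroups of the given shape. The group J/T has odd order, so it fixes each of the T-classes. Hence C_I(σ) is transitive on them. The natural map from X₀-classes to T-classes is therefore surjective, and so injective. ∎

For each row of the tables we shall find a K-invariant overgroup M of the stated type with the following property: every proper K-invariant overgroup of K₀ lies in M or in a subfield subgroup. The group M is either a maximal subgroup of T not of subfield type, or a Levi subgroup containing a full root subgroup. So M lies in no subfield subgroup. Lemmas 1 and 4 then show that K is unimaximal exactly when (F) holds.

## 6. Hall subgroups of odd order

Here G/T has odd order, and Q is abelian and normal in K. We use two consequences of Lemma 2.

**(P)** *If G induces no triality and K₀ lies in a proper parabolic subgroup, then K is not unimaximal.* Indeed, K₀ lies in a Levi factor by Schur–Zassenhaus. So it lies in two opposite parabolic subgroups. Their classes are G-stable, and they generate T.

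**(D)** *If K₀ lies in maximal subgroups of T from two different K-stable J-classes, then K is not unimaximal.*

The subgroups to which we apply (D) have at most two T-classes of each type, so their classes are K-stable. The exceptions are Sp_n(q) in L_n(q) and F₄(q) in E₆^η(q). We use these only when d > 1, and then J is transitive on their classes.

Maximality is given by [3, 11, 14, 16]. The exceptions there for small q do not arise unless we mention them, because c has two prime divisors in the uniform case and s ≥ 5 in the mixed case.

### 6.1 Classical groups: necessary conditions

The third case of (H1) is excluded by (P).

A Sylow s-subgroup of the isometry group gives a decomposition (1). Here V₀ is its fixed space and the V_i are its minimal nontrivial summands. Since K₀ is a Hall subgroup of N_T(Q), we can read off its structure.

- In the uniform case, and in the mixed case with d = 1, K₀ is the image of the determinant-one part of C_c ≀ R_w. Here R_w is a Sylow r-subgroup of S_w, and the action on V₀ is trivial.
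- In the mixed case with d = r, we have dim V_i = r and w < r. The group K₀ fixes each V_i and induces C_c:r on it. Either K₀ is trivial on V₀, or dim V₀ = r−1 and K₀ induces a group of order r there.

**Triality.** Suppose G induces a triality on PΩ₈⁺(q). Then r = 3, d ≤ 2, and N_T(Q) is the soluble maximal subgroup of type O₂^δ(q) ≀ S₄. The subgroup Z = C_Q(K₀) is nontrivial and K-invariant. Its centraliser contains K₀ and SL₃^δ(q), so it does not lie in N_T(Q). Hence K is not unimaximal.

From now on (P) applies. In the linear case K₀ must be irreducible. In the other cases it must fix no nonzero totally singular subspace. Thus d is odd for unitary groups and even for symplectic and orthogonal groups. Also V₀ is anisotropic and centralised by K₀; here we use that an element of order r on a unitary (r−1)-space in the mixed case fixes a totally singular subspace.

**The mixed case with d = r.** If T is linear, then n = r. If T is unitary and there are at least three nonzero summands, the stabilisers of V₁ and V₂ are distinct maximal subgroups. By Lemma 2 both would lie in the unique overgroup, which is impossible. So n is r, r+1 or 2r, as in rows 3–5. The arithmetic in (H1) gives r ≥ 5 in the last two cases.

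**The other cases with V₀ = 0 and w ≥ 2.** The stabiliser of (1) is maximal. Except in row 2, there is a second maximal overgroup, of the following type.

- For L_n^η with d = 1: type GL_r^η(q) ≀ S_{n/r} if r divides n, and a point stabiliser otherwise.
- For L_n^η with d > 1: type GL_{n/b}^η(q^b), for a prime b dividing d.
- For PSp_n with q even: type O_n^±(q).
- For the other symplectic and orthogonal groups: type GU_{n/2}(q) if d ≡ 2 (mod 4), and type Sp_{n/2}(q²) or O_{n/2}^±(q²) if 4 divides d.

Each of these contains a copy of K₀, so (D) applies.

**The case V₀ = 0 and w = 1.** The following types give overgroups of K₀, where b is prime.

- For linear and unitary groups: extension-field type of degree b, for each b dividing n. In the linear case with n > 2 even, also Sp_n(q).
- For PSp_n: type Sp_{n/b}(q^b) for each b dividing n/2. Also O_n⁻(q) if q is even, and GU_{n/2}(q) if qn/2 is odd.
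- For PΩ_n⁻: type O_{n/b}⁻(q^b) for each b dividing n/2 with n/b ≥ 4. Also GU_{n/2}(q) if n/2 is odd.

By (D), only rows 1, 3, 6 and 8 remain.

**The case V₀ ≠ 0.** If dim V₀ = 2, then K₀ lies in the stabilisers of two different nonsingular points. If dim V₀ = 1 and w is not a power of r, then K₀ lies in the stabiliser of V₀ and in that of a proper partial sum of V₁, …, V_w. In both cases Lemma 2 rules out uniqueness. For (n,d) = (7,6) there is also the overgroup G₂(q). This leaves rows 4 and 7.

### 6.2 Classical groups: sufficient conditions

Row 1 follows from Dickson's list of subgroups of L₂(q), since K₀ is cyclic of order at least 15.

**Row 2.** The group K₀ is irreducible, n is prime, and Q has rank n−1 with s > n. Comparing s-ranks excludes all geometric overgroups except monomial and subfield subgroups. It also excludes 𝒮, by [3] for n ≤ 11 and by (M2) for n ≥ 13. By Lemma 3, Q fixes every line of a K₀-invariant decomposition into lines. So that decomposition is (1).

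**Rows 3, 4 and 6–8 with w = 1.** Suppose c ≠ 2r+1. Then (M1) applies with e = dim V₁, and its exceptions do not occur in these rows. The orthogonal and symplectic subgroups in rows 3 and 4 have order prime to s.

If V₀ ≠ 0, the only non-subfield maximal overgroup is therefore the stabiliser of V₀. If V₀ = 0, it is of the stated extension-field type. It is unique, because the extension field must be the subfield of that degree in the field End_Q(V).

Now suppose c = s = 2r+1, so that we are in the mixed case with n = r or r+1. If f > 1, then (F) fails by Euler's criterion, and Lemma 4 applies. Let f = 1, so that G = T.

For n = r, a Weil representation embeds L₂(s) in T, and L₂(s) contains a copy of K₀ = s:r. The soluble overgroup N_T(Q) is maximal except when T = U₅(2). In that group the only maximal overgroup is L₂(11), by [4].

For n = r+1 and p odd, a Weil representation of degree (s+1)/2 gives an irreducible overgroup L₂(s), so K is not unimaximal. For p = 2 that representation is reducible. The only other example in [9] with e = n−1 ≥ 5 and prime 2e+1 in characteristic 2 is M₂₂ < U₆(2). This gives (†).

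For rows 4 and 7 with w > 1 we use the following proposition. Case (i) adapts the argument of [1, Proposition 6.8].

**Proposition 5.** *Let t ≠ p be an odd prime. Let T = U_n(q) with d = o_t(−q) odd, or T = Ω_n(q) with d = o_t(q) even. Suppose n = dw+1 and either*

(i) *d ≥ 3 and w = t^a with a ≥ 1; or*

(ii) *d = 2, w ≥ 3 is odd and (w,t) ≠ (3,3).*

*Then every irreducible maximal subgroup L of T of index prime to t is a subfield subgroup.*

*Proof.* The t-rank of L is w, and d is coprime to n. The other irreducible geometric subgroups have t-rank bounded as follows.

| Type | Bound on t-rank |
|---|---|
| j blocks of dimension u | max(j⌊u/d⌋, j/t) |
| extension field of degree b ≥ 3 | n/(bd) + 1 |
| tensor product of dimensions u and u′ | (u+u′)/d |
| j-th tensor power of dimension u ≥ 3 | max(ju/d, j/t) |
| 𝒞₆ | log₂ n |
| GL_{n/2}(q²), Sp_n(q) or O_n^±(q) in U_n(q) | n/(2d) |

Each bound is less than w. So we may assume L ∈ 𝒮. Let S be its socle.

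In case (ii), L contains a t-element whose fixed space has codimension 2. For n ≥ 15, (M2) gives t-rank at most (n+2)/3 < w. For n = 7 and n = 11, the tables of [3] also give t-rank less than w.

In case (i), we have t ≥ 5 and 21 ≤ n ≤ tw − 4 < w². The group L contains an element of order tw. By (M3), S is of Lie type in characteristic p, say of untwisted rank l.

The t-rank of Aut(S) is at most l+1. So every nontrivial module for the algebraic group has dimension at least l+1 ≥ w. Since n < w², Steinberg's theorem shows that V is a Frobenius twist of a restricted module. Hence L induces no field automorphism of order t on S, and S is defined over a subfield of the field of V [11, §5.4]. In particular Inndiag(S) has t-rank w, and l ≥ w.

If S is exceptional, then either w = 5 and n = 21, or w = 7, l ≥ 7 and n ≤ 43. These dimensions are too small.

So S is classical. Over the field of its natural module, a nontrivial irreducible module for C_t has dimension at least max(2, d/2). The natural module therefore has dimension n′ ≥ wd/2, giving 21 ≤ n ≤ 2n′+1. By [11, Proposition 5.4.11], V is quasi-equivalent to the natural module. This is impossible for L ∈ 𝒮. ∎

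In rows 4 and 7 with w > 1, the group K₀ is irreducible on V₀^⊥. So the stabiliser of V₀ is its only reducible maximal overgroup. Apply Proposition 5 with t = r if d ≥ 3, and with t = s if d = 2.

The same argument, applied to a Sylow t-subgroup, proves **Theorem C(1) and C(2)**.

**Row 5.** Here K₀ = (C_c:r)², r ≥ 5 and s > n = 2r. Its only proper nonzero invariant subspaces are V₁ and V₂. The subgroup of type GU₂(q^r) has r-part r, which is too small. All other irreducible geometric types, apart from subfield subgroups and GU_r(q) ≀ S₂, have s-rank at most 1. So the stabiliser of {V₁, V₂} is the only non-subfield geometric maximal overgroup.

Suppose K₀ ≤ L ∈ 𝒮, with socle S. If S is alternating, its degree is at least 2s, so n ≥ 2s−2, which is false. If S is sporadic, then s² divides |S| with s ≥ 11. This forces S = J₄ or 𝕄 and n < 13, which is impossible.

So S is of Lie type. If K₀ induced a field automorphism, then n ≥ (2^r−1)/2 > 2r. This follows from Steinberg's theorem in characteristic p, and from the Landazuri–Seitz bounds otherwise [11, §§5.3, 5.4]. Hence K₀ ≤ Inndiag(S).

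The group C_r × C_r acts faithfully on the abelian Sylow subgroup Q. If s were the characteristic of S, then S = L₂(s^j) and the automiser of Q would be cyclic. So Q lies in a torus, and r² divides the order of the Weyl group. Thus S has type E₈, or type A_l with l ≥ 2r−1, or another classical type of rank at least 2r. By the same bounds, the only nontrivial projective representations of degree 2r are the natural ones of type A_{2r−1}. These do not give members of 𝒮.

### 6.3 Exceptional groups

The group K₀ is generated by the π-part of a Sylow torus for the relevant cyclotomic factor, together with a Sylow r-subgroup of its normaliser N = N_T(Q); see [6, §4.10]. So a subgroup contains a conjugate of K₀ if it contains such a torus and its normaliser of that torus has r′-index in T.

Statement (P) excludes the following cases:

- d = 1 for the Suzuki and Ree groups;
- d = 5, 8 for E₆^η;
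- d ∉ {2, 6, 14, 18} for E₇;
- d = 7, 9, 14, 18 for E₈.

In every other case outside Table 1, the following pairs of maximal subgroups satisfy the criterion above, so (D) applies. Many of these pairs occur in [1, Tables 2 and 3].

| T | Values of d and two overgroups |
|---|---|
| ²G₂ | 2: N and 2×L₂(q) |
| ²F₄ | 2, 6: SU₃(q).2 and PGU₃(q).2. 4: N and ²B₂(q)≀2 |
| G₂ | 1, 2 (r>3): A₂^δ and A₁A₁. 3, 6 (p=3): two classes of A₂^δ |
| ³D₄ | 1, 2 (r>3): G₂ and A₁(q)A₁(q³). 3, 6: N and A₂^δT₂ |
| F₄ | 1, 2: D₄ and A₂^δA₂^δ. 3, 6: ³D₄ and A₂^δA₂^δ. 4: D₄ and B₄. 8, 12 (p=2): two classes of B₄, resp. ³D₄ |
| E₆^η | 1: N and (A₂^η)³ (r≠5) or A₁A₅^η (r=5). 2, 4: F₄ and D₄T₂. 3: N and (A₂^η)³. 6, 12: F₄ and ³D₄T₂ |
| E₇ | 2: N and ²E₆T₁ (r=3) or A₇⁻ (r>3). 6: A₁(q³)·³D₄ and A₂⁻A₅⁻. 14: A₇⁻ and A₁(q⁷) |
| E₈ | 1, 2: N and A₂^δE₆^δ (r=3), A₄^δA₄^δ (r=5) or D₈ (r>5). 3, 6: N and A₂^δE₆^δ. 4: N and A₄⁻(q²) (r=5) or D₈ (r>5) |
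| E₈ | 5, 10: N and A₄^δA₄^δ. 8: D₈ and D₄(q²). 12: N and ³D₄(q)². 20: two classes of A₄⁻(q²). 24: A₂⁻(q⁴) and ³D₄(q²) |

Now consider rows 9–15 of Table 1. Comparing orders shows that the listed type is the only one arising from a positive-dimensional subgroup that can contain K₀. It forms one class and contains N_T(Q), so exactly one conjugate contains Q.

It remains to exclude bounded subgroups. If d ≤ 2, then Q is noncyclic and q ≥ 16. Otherwise K₀ contains an element of order rs. Outside E₇ and E₈, the lists in [3, 5, 16] contain no bounded group with these properties.

In E₇ we have s ≥ 37, and in E₈ we have s ≥ 61. By (M5), the only candidate socles not of Lie type in characteristic p are L₂(37) and L₂(61). Neither has an automorphism of order rs.

For socles in characteristic p, both o_r(p) and o_s(p) are multiples of 18 in E₇, and of 15 in E₈. Within the bounds of (M5), two such primes occur only for ²G₂(27), with primes 19 and 37, and for ²G₂(243), with primes 31 and 271. In both groups the two primes belong to different self-centralising tori, so again there is no element of order rs.

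This proves B(5) when |K₀| is odd.

## 7. Hall subgroups of even order

Let P be a Sylow 2-subgroup of K₀. It is also a Sylow subgroup of T. We use the description of N_T(P) in [12].

### 7.1 Special subgroups

We apply Dickson's list, (M4) and [13]. A maximal overgroup of K₀ in T is one of the following:

- K₀ itself, when f = 1;
- a subfield subgroup;
- A₅, when K₀ = A₄ and q = p ≡ ±1 (mod 10).

In the last case K₀ lies in exactly two subgroups A₅, one from each class. They intersect in K₀ and are interchanged by PGL₂(p). This gives the exception in B(6).

Let k be an odd prime dividing f. The group over F_{q₀} contains a special subgroup of the same type, so K₀ lies in a subfield subgroup X for k. There is one T-class of such X, and N_T(P) ≤ X. Hence exactly one of them contains K₀.

The degree f can be even only for K₀ = S₄. In that case the two classes of PGL₂(√q) correspond to the two classes of S₄, and K₀ is self-normalising. Again exactly one such subgroup contains K₀.

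So for f > 1 there is exactly one maximal overgroup in T for each prime divisor of f. Each is K-invariant by uniqueness. This proves B(6).

### 7.2 The groups L₂(q)

Now K₀ is dihedral of order c ≥ 12. By Dickson's list, a proper overgroup lies in M = D_{q−ε}, or lies in a subfield subgroup with k odd, or is PGL₂(√q).

The last group contains a copy of K₀ exactly when c/2 divides √q ± 1. Its two classes are G-stable exactly when G ≤ PΣL₂(q). Lemmas 2 and 4 now give row 1 of Table 2.

### 7.3 The other classical groups

**The five individual groups in (M4) do not contain K₀.** Otherwise K₀ would be a Hall subgroup of one of them. Comparing the ranks of odd Sylow subgroups excludes 2⁴.A₅, and shows that K₀ is a {2,3}-group in the other cases. But those groups have no subgroups of index 5, 5, 35 and 175 respectively.

**Kind (e).** In dimensions 9 and 11, the only imprimitive maximal subgroups of odd index are monomial. Their 3-part is 3⁴, which is less than |K₀|₃. So the non-subfield maximal overgroups are the stabilisers of the two summands. These coincide unless T is linear. In the linear case K interchanges them exactly when (Γ) holds. This gives row 9.

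In dimension 12, the stabilisers of the 1-space and the 3-space are distinct K-invariant maximal subgroups. So K is not unimaximal.

**Kinds (a)–(d).** The group K₀ induces a Hall subgroup B of S_w on V₁, …, V_w. By [20, Lemma 2.3], B is a Sylow 2-subgroup, or S_w, S_{w−1}, S₃×S₄ or S₄≀S₂. Thus B = S_w exactly when w is full, and B is transitive exactly when w is transitive. The orbits of B have distinct lengths. If B is transitive but is not S_w, it has a unique system of two blocks.

In the preimage of K₀, let E be generated by all elements with eigenvalues ζ, ζ⁻¹, 1, …, 1 whose order is at least 5 in kinds (a) and (d), and at least 3 in kinds (b) and (c). By Lemma 3, E fixes every V_i.

In kind (a), E contains all such diagonal elements of order c. In kinds (b) and (c), it contains a Q₈ supported on each V_i. In kind (d), it contains a rotation of order c/2 ≥ 6 supported on each V_i.

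So no two terms of (1) have a common E-composition factor, and each V_i with i ≥ 1 is a minimal nondegenerate E-submodule. It follows that

(∗) *every nondegenerate E-submodule is a sum of some of V₁, …, V_w and a subspace of V₀.*

Here every subspace counts as nondegenerate in the linear case.

One case needs a different definition of E, namely kind (a) with n = 3 and c = 4. There we take E = O₂(K₀) ≅ 4². Then (∗) holds. Also E fixes each term of any K₀-invariant decomposition into three lines, because K₀ is transitive on those lines.

In particular, (1) is determined by K₀. So K normalises its stabiliser, and the stabilisers of the coarser decompositions given by an orbit of B or by its system of two blocks. Triality causes no difficulty: it requires 3 ∈ π, so w = 4 is full, and in that case we prove uniqueness in T itself.

We claim that the terms of any K₀-invariant decomposition into isometric subspaces are E-invariant. By Lemma 3, only a decomposition into lines in kind (b) needs attention. Its stabiliser has odd index only if η = ε, and then (H2) gives 3 ∈ π and 3 | q+η. Comparing 3-parts gives

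3^w (w!)₃ ≤ (n!)₃, where w = ⌊n/2⌋.

This forces n = 3. But a Hall subgroup of the monomial group is then irreducible, whereas K₀ is reducible. This proves the claim.

We can now read off the overgroups from (M4) and (∗).

*Suppose V₀ = 0.* The stabiliser M of (1) is maximal. If w is not full, the coarser decomposition above has a K-invariant stabiliser not contained in M, so K is not unimaximal. If w is full, M is the only non-subfield maximal overgroup, except possibly in L₄^{−ε}(q). This gives rows 2, 3, 5 and 6, apart from that case.

*Suppose V₀ ≠ 0.* By (∗), there is no invariant decomposition into isometric subspaces. For dim V₀ = 1 this follows by comparing the parities of the dimensions of the terms. For dim V₀ = 2 it follows by comparing their dimensions and discriminants. So all non-subfield maximal overgroups are reducible.

Let M be the stabiliser of V₀ and its complement. If B is intransitive, let Y be the stabiliser of an orbit sum and its complement. Both are K-invariant. They have no common proper nonzero invariant subspace, so they generate T.

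Now let B be transitive. If dim V₀ = 1, the only invariant subspaces are V₀ and its complement. As in kind (e), we obtain rows 4 and 7.

If dim V₀ = 2, then K₀ induces a four-group on V₀. It fixes exactly two points there, and they lie in different T-orbits. The non-subfield maximal overgroups are M and the stabilisers of these two points. The two point stabilisers intersect inside M, and K interchanges them exactly when (S) holds. Lemma 1 gives row 8.

*The case L₄^{−ε}(q).* In the six-dimensional orthogonal module, M stabilises a 2-space of type −ε, and the subgroups PSp₄(q).2 are point stabilisers. The group P is irreducible on the complementary 4-space, and K₀ induces a four-group on the 2-space. So the preceding paragraph applies and completes row 3.

This last argument also works with K₀ replaced by P, using (M4) and N_T(P) = P. Since PGL₄(q) satisfies (S), it proves **Theorem C(3)**.

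### 7.4 Exceptional groups

**Suppose 3 ∉ π.** The group C_T(Q) is a maximal torus of even order, and it contains the normal 2-complement of K₀. Choose an involution z in this torus centralised by P. Then K₀ ≤ Y = C_T(z).

There is a unique class of 2-central involutions [6, Table 4.5.1]. So if K had a unique maximal overgroup, Lemma 2 would put both Y and N_T(Q) inside it. The type of Y, and the index of the automiser of Q in Y in its automiser in T, are as follows.

| T | ²G₂ | G₂, ³D₄ | F₄ | E₆^ε | E₆^{−ε} | E₇ | E₈ |
|---|---|---|---|---|---|---|---|
| Y | 2×A₁ | A₁A₁ | B₄ | D₅T₁ | D₅T₁ | A₁D₆ | D₈ |
| index | 3 | 3 | 3 | 27 | 3 | 63 | 135 |

The group Y is maximal, except in E₆(q). There its maximal overgroups are two parabolic subgroups with Levi factor Y, and these induce the same automiser of Q as Y does. Hence ⟨Y, N_T(Q)⟩ = T, and K is not unimaximal.

**Suppose 3 ∈ π.** Then q ≡ ε (mod 12). By [13], the non-subfield maximal subgroups of odd index are those in rows 10–12 of Table 2, together with the following:

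- in G₂: A₁A₁, 2³.L₃(2) and G₂(2);
- in ³D₄: A₁(q)A₁(q³) and G₂(q);
- in F₄: B₄;
- in E₆^η: D₅T₁ or its parabolic overgroups, and also D₄T₂ if η = ε;
- in E₇: A₁D₆, A₁³D₄ and A₁⁷;
- in E₈: D₈, D₄² and A₁⁸.

All of these have index divisible by 3, except possibly G₂(2). If a non-special K₀ lay in G₂(2), it would be a subgroup of index 7, and there is none.

The listed type M contains the torus normaliser in (H2), and so contains K₀. It forms a single class, and it contains N_T(P) = P·C_T(P). Hence just one conjugate contains P. This gives rows 10–12 and completes the proof of B(5). ∎

## 8. Proof of B(1)

The primes of π other than r do not divide |T|. We may assume K ≠ R. Then T is of Lie type and G/T = (TR/T) × Σ, where Σ is a group of field automorphisms of order coprime to |T|, central in Out(T). Thus R = K ∩ TR is normal in K.

If R is unimaximal in TR, the largest proper R-invariant overgroup of K₀ in T is K-invariant. So K is unimaximal.

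Conversely, let H be the only maximal overgroup of K. Let M be a maximal overgroup of R in TR, and put X = M ∩ T. It suffices to show that Σ fixes the T-class of X. For then Lemma 2 gives X ≤ H, and hence M = H ∩ TR.

Since Σ is central in Out(T), its orbits on the T-classes within the Aut(T)-class of X all have the same length. So we are done if the number of these classes is coprime to |Σ|. The class numbers in [3, 5, 11, 14, 15, 16] show this, apart from the two cases below. For members of 𝒮 in characteristic p, one also uses that a Frobenius twist of the representation is quasi-equivalent to the original.

We show that neither remaining case occurs. Let k be a prime divisor of |Σ|.

*Case 1: T is classical and X is of type 𝒮, with socle S not of Lie type in characteristic p.* The field of V is generated by traces of elements of a covering group of S. Since k divides f but not the order of that group, k divides t−1 for some prime t dividing |S|.

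For alternating and sporadic S, this implies that k divides |S|, a contradiction. For S of Lie type, note that k > n, because all primes at most n divide |T|. So t ≥ 2k+1 > 2n+1, contrary to (M3).

*Case 2: T is E₇(q) or E₈(q), and X is bounded.* Here k ≥ 17 and r ≠ p. By (M5), o_r(p) has no prime divisor as large as k. So the subfield subgroup over F_{q^{1/k}} has r′-index, and by Lemma 2 a conjugate of it lies in H.

The normaliser of a suitable Sylow torus also contains K₀ and has a stable class [6, §4.10]. So it too lies in H. These two subgroups generate T, a contradiction. ∎
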